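\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\SDet}{SDet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\Ifl}{I^{\mathrm{flat}}}
\begin{document}
\title{The Color-Flavor Transformation\\ for Any Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The color-flavor transformation converts a Haar integral over $\mathrm{O}(N)$, $\mathrm{Sp}(N)$ or $\mathrm{U}(N)$ into an integral over a supermatrix. It is known to hold when $N$ is at least about twice the number of bosonic flavors, and to fail, as usually written, for $N=1$. We show that after an explicit nilpotent change of variables only the excess of bosonic over fermionic flavors matters. With as many fermions as bosons, the transformation then holds for all $N\geq 1$, all numbers of flavors and all classical types, as an absolutely convergent integral without boundary terms. Every other flavor content is covered by adding fermions that carry no sources. We determine the exact range of validity in the new coordinates, in the old ones, and when arbitrary invariant boundary terms are allowed.
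\end{abstract}

\section{Introduction}

The supersymmetry method for systems with unitary disorder needs a way to average an exponential over a compact ``color'' group while keeping it Gaussian in the fields. Zirnbauer's color-flavor (CF) transformation \cite{Z96} does this by introducing a pair of supermatrices $Z,\Zt$ in ``flavor'' space. It comes in three types: $BD$ for $\mathrm{O}(N)$ (see also \cite{WK}), $C$ for $\mathrm{Sp}(N)$, and $A$ for $\mathrm{U}(N)$. In many applications the disorder consists of random phases, so that $N=1$. Examples are network models \cite{Z97}, quantum graphs \cite{GA} and kicked rotors \cite{CL}.

The status of the formula for small $N$ has a history. Let $n_0$ and $n_1$ count the bosonic and fermionic flavors. The type-$A$ identity was first stated for $n_0=n_1$ without restriction on $N$, and the range $N\geq 2(n_0-n_1)$ was asserted without proof in \cite{Z98}. In \cite{Z21}, Zirnbauer re-examined the question and found that the standard formula is false for $N=n_0=n_1=1$. He repaired that one case by a surface term containing a normal derivative. In general he obtained the transformation in a \emph{stable range}, namely $N\geq 2n_0+1$, $N\geq 2n_0-2$ and $N\geq 2n_0$ for the types $BD$, $C$ and $A$, and he left the supersymmetric case below that range as a major open question. For bosons alone, Fyodorov and Khoruzhenko \cite{FK} had reached $N\geq n_0$ in type $A$ by using truncations of random unitary matrices.

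The present article answers the question. A Berezin integral over a domain with boundary depends on which even coordinates are held fixed when the Grassmann variables are integrated out \cite{Berezin,Rothstein,AHP}. The standard formula holds the boson-boson block of $Z$ fixed. We use instead a matrix $z$ which differs from that block by nilpotents, chosen so that $\SDet(1-\Zt Z)$ is $\Det(1-z^\dagger z)$ times a factor independent of $z$. Grassmann integration then no longer makes the weight more singular at the boundary.

The smallest illustration is $\mathrm{O}(1)=\{\pm1\}$ with one boson, for which no positive measure on the disk can do the job \cite[Sect.~3.8]{Z21}. If we add one fermionic flavor without sources and integrate it out again, our formula becomes
\begin{equation}\label{eq:cosh}
 \cosh(\bar\psi\psi)=\frac{1}{2\pi}\int_{|z|<1}\frac{d^2z}{\sqrt{1-|z|^2}}\,(1+x)\,\mathrm{e}^{x},\qquad x=\tfrac12\big(z\bar\psi^2+\bar z\psi^2\big).
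\end{equation}

Our results are collected in the following table. Type $A$ has a second set of flavors, $m_0$ bosonic and $m_1$ fermionic, and we write $d=n_0-n_1$ and $d'=m_0-m_1$.
\begin{center}\small
\begin{tabular}{c|c|c|c}
type & standard coordinates & adapted coordinates & invariant boundary terms\\
 & (Theorem \ref{thm:flat}) & (Theorem \ref{thm:main}) & (Theorem \ref{thm:bdry})\\ \hline
$BD$ & $N\geq 2n_0+1$ & $N\geq 2d+1$ & $N\geq d+1$\\
$C$ & $N\geq 2n_0-2$ & $N\geq 2d-2$ & $N\geq d-1$\\
$A$ & $N\geq m_0+n_0$ & $N\geq\max(d,d',d+d')$ & $N\geq\max(d,d')$
\end{tabular}
\end{center}
The middle column is the main result. Its conditions are necessary and sufficient, and they are empty in the supersymmetric case $d=d'=0$. In particular, the range asserted in \cite{Z98} is correct once the integral is suitably defined. The outer columns are exact as well: the first if the boson-boson block is not identically zero, the last if $m_1,n_1\geq1$. Since fermions can always be added, no triple $(N,n_0,n_1)$ remains without a CF transformation.

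Several ingredients are taken from earlier work. The use of Killing vector fields and of invariant theory follows \cite{Z96,Z21}, and \cite[Sect.~4.3]{Z21} already points out that a change of coordinates can move the boundary singularity. Related superdeterminant computations occur for superdomains without a compact factor in \cite{BKLR}, where the exponent of the invariant measure is a bosonic minus a fermionic genus, and for cones of supermatrices in \cite{AS}. Analytic continuation in the exponent is a standard device for ordinary symmetric domains \cite{FaKo,AU}.

The paper is organized as follows. Section \ref{sect:state} introduces the coordinates and states the transformation for all types. Section \ref{sect:proof} contains the proof. Section \ref{sect:case} treats the case of one color, including random-phase models. Section \ref{sect:valid} establishes the two outer columns of the table.

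\section{What is the right integration domain?}\label{sect:state}

\subsection{Sources and supermatrices}

We treat the three types together. Put $\epsilon=+1$ for type $BD$ and $\epsilon=-1$ for type $C$. For these types the color group is $U=\{g\in\mathrm{U}(N):g^Tbg=b\}$, where $b$ is the unit matrix ($BD$) or a direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ ($C$, with $N$ even). For type $A$ it is $U=\mathrm{U}(N)$. The flavor dimensions $m=(m_0|m_1)$ and $n=(n_0|n_1)$ are nonzero, and $m=n$ for $BD$ and $C$. We need the following constants:
\begin{center}
\begin{tabular}{c|ccccc}
type & $\kappa$ & $q$ & $p$ & $p_0$ & $p_1$\\ \hline
$BD$ & $1/2$ & $1$ & $d+1$ & $n_0+1$ & $n_1-1$\\
$C$ & $1/2$ & $2$ & $d-1$ & $n_0-1$ & $n_1+1$\\
$A$ & $1$ & $1$ & $d+d'$ & $m_0+n_0$ & $m_1+n_1$
\end{tabular}
\end{center}

The sources are matrices $\bar\psi,\psi,\bar\varphi,\varphi$ of sizes $N\times m$, $m\times N$, $n\times N$, $N\times n$. Their entries are complex variables for bosonic flavors (subscript $\rB$) and Grassmann variables for fermionic ones (subscript $\rF$). A bar on a source does not mean conjugation, and $T$ is the plain transpose, without signs. For type $A$ all four matrices are independent. For $BD$ and $C$ we set
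\begin{equation}\label{eq:tie}
 \bar\varphi=\bar\psi^Tb,\qquad \varphi=b^{-1}\big(\psi_\rB^T,\,-\psi_\rF^T\big).
\end{equation}
The object to be transformed is the integral, with Haar probability measure $dg$,
\begin{equation}\label{eq:Omega}
 \Omega=\int_U dg\,\exp\kappa\Tr\big(g^{-1}\bar\psi\psi+g\varphi\bar\varphi\big).
\end{equation}
For $BD$ and $C$ the two terms in the exponent are equal.

On the flavor side we have supermatrices of sizes $m\times n$ and $n\times m$,
\begin{equation}
 Z=\begin{pmatrix}a&\beta\\ \gamma&w\end{pmatrix},\qquad
 \Zt=\begin{pmatrix}\tilde a&\tilde\gamma\\ \tilde\beta&-w^\dagger\end{pmatrix},
\end{equation}
with odd blocks denoted by Greek letters. For $BD$ and $C$ they satisfy
\begin{equation}\label{eq:sym}
 a^T=\epsilon a,\quad \tilde a^T=\epsilon\tilde a,\quad w^T=-\epsilon w,\quad \gamma=-\epsilon\beta^T,\quad\tilde\gamma=\epsilon\tilde\beta^T .
\end{equation}
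Let $M_1$ be the vector space of all complex blocks $w$, and $M_0$ the set of complex blocks $a$ with $a^\dagger a<1$. The function to be integrated is
\begin{equation}
 E=\exp(S+\widetilde S),\qquad S=\kappa\Tr\bar\psi Z\bar\varphi,\qquad \widetilde S=\kappa\Tr\varphi\Zt\psi .
\end{equation}
These are the conventions of \cite{Z21}, with the parity sign absorbed into $\varphi$.

Throughout, $\nu$ is a complex parameter and $s=\nu-p$. The value of interest is $\nu=\kappa N$. The standard, or \emph{flat}, integral is
\begin{equation}\label{eq:flat}
 \Ifl_\nu[F]=\int_{M_1}dw\int_{M_0}da\;\partial_{\beta\gamma}\big(\SDet^{s}(1-\Zt Z)\,F\big)\Big|_{\tilde a=a^\dagger},
\end{equation}
where $dw$ and $da$ are Lebesgue measures and $\partial_{\beta\gamma}$ is the product of the derivatives with respect to all independent odd entries.

\subsection{Adapted coordinates}

Let $\xi,\eta,\tilde\xi,\tilde\eta$ be odd matrices of the shapes of $\beta,\gamma,\tilde\beta,\tilde\gamma$. For $BD$ and $C$ impose $\eta=-\epsilon\xi^T$ and $\tilde\eta=\epsilon\tilde\xi^T$. Put $L=1-\xi\tilde\xi$ and $R=1-\tilde\eta\eta$, and for $z\in M_0$, $w\in M_1$ define
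\begin{equation}\label{eq:param}
\begin{aligned}
 Z&=\begin{pmatrix}L^{1/2}zR^{1/2}+\xi w^\dagger\eta&\xi(1+w^\dagger w)^{1/2}\\ (1+ww^\dagger)^{1/2}\eta&w\end{pmatrix},\\
 \Zt&=\begin{pmatrix}R^{1/2}z^\dagger L^{1/2}-\tilde\eta w\tilde\xi&\tilde\eta(1+ww^\dagger)^{1/2}\\ (1+w^\dagger w)^{1/2}\tilde\xi&-w^\dagger\end{pmatrix}.
\end{aligned}
\end{equation}
For $BD$ and $C$ one has $R=L^T$, and (\ref{eq:sym}) is satisfied. With $F$ expressed in the new variables, the \emph{adapted} integral is
\begin{equation}\label{eq:I}
 I_\nu[F]=\int_{M_1}dw\int_{M_0}dz\;\Det^{s}(1-z^\dagger z)\;\partial_{\xi\eta}\big(\rho_\nu F\big),
\end{equation}
where $\partial_{\xi\eta}$ is the analog of $\partial_{\beta\gamma}$ and
\begin{equation}\label{eq:rho}
 \rho_\nu=\Det^{-\nu-p_1}(1+w^\dagger w)\times
 \begin{cases}(\Det L)^{2s+n_0+\epsilon}&(BD,\ C),\\ (\Det L)^{s+n_0}(\Det R)^{s+m_0}&(A).\end{cases}
\end{equation}
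We shall see that (\ref{eq:flat}) and (\ref{eq:I}) integrate one and the same Berezin form. They differ only in whether $a$ or $z$ is confined to $M_0$.

\subsection{The transformation}

\begin{theorem}\label{thm:main}
The normalization integral $I_{\kappa N}[1]$ is finite and nonzero if and only if
\begin{equation}\label{eq:range}
\begin{aligned}
 &N\geq 2d+1\quad(BD),\qquad N\geq 2d-2\quad(C),\\
 &N\geq\max(d,d',d+d')\quad(A).
\end{aligned}
\end{equation}
In that range, $I_{\kappa N}[E]$ converges absolutely and locally uniformly in the sources, and
\begin{equation}\label{eq:CF}
 \int_U dg\,\exp\kappa\Tr\big(g^{-1}\bar\psi\psi+g\varphi\bar\varphi\big)=\frac{I_{\kappa N}\big[\exp\kappa\Tr(\bar\psi Z\bar\varphi+\varphi\Zt\psi)\big]}{I_{\kappa N}[1]}\,.
\end{equation}
\end{theorem}

\begin{corollary}
If $n_1\geq n_0$ and $m_1\geq m_0$, then (\ref{eq:CF}) holds for every $N\geq1$. For arbitrary $N$, $m$ and $n$, it holds after $m_1$ and $n_1$ have been increased until (\ref{eq:range}) is met, the sources of the added fermions being set to zero.
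\end{corollary}

Indeed, flavors without sources do not change the left-hand side.

\begin{remark}\label{rem:group}
The coordinates have a group-theoretic meaning. For $Y=\left(\begin{smallmatrix}0&Z_0\\ \Zt_0&0\end{smallmatrix}\right)$ let $T(Y)=(1+Y)(1-Y^2)^{-1/2}$ be the usual coset representative. It acts by the fractional linear map
\begin{equation}
 Z\mapsto Z_0+(1-Z_0\Zt_0)^{1/2}\,Z(1+\Zt_0Z)^{-1}(1-\Zt_0Z_0)^{1/2},
\end{equation}
and on $\Zt$ by the same formula with tildes exchanged. Let $Y_1$ have only the blocks $w,-w^\dagger$, and $Y_2$ only the odd blocks $\xi,\eta,\tilde\xi,\tilde\eta$. Two applications of this formula show that (\ref{eq:param}) is the image of the pair $\mathrm{diag}(z,0)$, $\mathrm{diag}(z^\dagger,0)$ under $T(Y_1)T(Y_2)$. Thus the odd factor stands to the left of the noncompact one. The factorization used in \cite[Sect.~5]{Z21} has the opposite order.
\end{remark}

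\section{Proof of the transformation}\label{sect:proof}

For large $\mathrm{Re}\,\nu$ one may change variables and integrate by parts freely. This yields a differential equation in the sources, which we continue down to $\nu=\kappa N$. There it is also satisfied by $\Omega$, and it determines its solution.

\subsection{Factorization of the weight}\label{sect:factor}

Sort the rows and columns of $\left(\begin{smallmatrix}1&Z\\ \Zt&1\end{smallmatrix}\right)$ by parity. Its blocks become
\begin{equation}
 \cA=\begin{pmatrix}1&a\\ \tilde a&1\end{pmatrix},\quad
 \cB=\begin{pmatrix}0&\beta\\ \tilde\gamma&0\end{pmatrix},\quad
 \cC=\begin{pmatrix}0&\gamma\\ \tilde\beta&0\end{pmatrix},\quad
 \cD=\begin{pmatrix}1&w\\ -w^\dagger&1\end{pmatrix},
\end{equation}
so that
\begin{equation}\label{eq:schur}
 \SDet(1-\Zt Z)=\Det(\cA-\cB\cD^{-1}\cC)/\Det(1+w^\dagger w).
\end{equation}
On inserting (\ref{eq:param}), the square roots cancel the denominators in $\cD^{-1}$:
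\begin{equation}
 \cB\cD^{-1}\cC=\begin{pmatrix}0&\xi\\ \tilde\eta&0\end{pmatrix}\begin{pmatrix}1&-w\\ w^\dagger&1\end{pmatrix}\begin{pmatrix}0&\eta\\ \tilde\xi&0\end{pmatrix}
 =\begin{pmatrix}\xi\tilde\xi&\xi w^\dagger\eta\\ -\tilde\eta w\tilde\xi&\tilde\eta\eta\end{pmatrix}.
\end{equation}
Hence $\cA-\cB\cD^{-1}\cC$ is $\left(\begin{smallmatrix}1&z\\ z^\dagger&1\end{smallmatrix}\right)$ multiplied on both sides by $\mathrm{diag}(L,R)^{1/2}$, and
\begin{equation}\label{eq:factor}
 \SDet(1-\Zt Z)=\Det(1-z^\dagger z)\,\frac{\Det L\,\Det R}{\Det(1+w^\dagger w)}\,.
\end{equation}

At fixed $w$, the substitution (\ref{eq:param}) is a linear change of the odd variables followed by an affine change of $(a,\tilde a)$. For type $A$ these two steps contribute the Jacobians $\Det^{-m_0-n_0}(1+w^\dagger w)$ and $(\Det L)^{n_0}(\Det R)^{m_0}$. For $BD$ and $C$ they contribute $\Det^{-n_0}(1+w^\dagger w)$ and $(\Det L)^{n_0+\epsilon}$. Multiplying by the $s$-th power of (\ref{eq:factor}) gives the weight in (\ref{eq:I}).

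\subsection{Normalization}\label{sect:norm}

We recall polar coordinates on matrix spaces \cite{Hua}. Let $t_1,\dots,t_r$ be the squared singular values of a complex matrix; for a skew matrix we list each equal pair once. The radial part of Lebesgue measure is proportional to
\begin{equation}\label{eq:polar}
 \prod_j t_j^{\alpha'}dt_j\prod_{i<j}|t_i-t_j|^{\alpha}.
\end{equation}
Here $(\alpha,\alpha')$ is $(2,|k-l|)$ for $k\times l$ matrices, $(1,0)$ for symmetric matrices, and $(4,2k-4r)$ for skew $k\times k$ matrices, where $r=\lfloor k/2\rfloor$.

On $M_0$ we have $\Det(1-z^\dagger z)=\prod_j(1-t_j)^q$. So, unless $M_0$ is a point,
\begin{equation}\label{eq:V0}
 V_0(s)=\int_{M_0}dz\,\Det^s(1-z^\dagger z)\ \text{ converges if and only if }\ q\,\mathrm{Re}\,s>-1 .
\end{equation}
On $M_1$, the inequality $|t_i-t_j|\leq(1+t_i)(1+t_j)$ shows that the radial density of $\Det^{-p_1}(1+w^\dagger w)\,dw$ is $O\big(\prod_j(1+t_j)^{-2}\big)$ in all three types. Therefore
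\begin{equation}\label{eq:V1}
 \int_{M_1}dw\,(1+\|w\|)\Det^{-p_1}(1+w^\dagger w)<\infty .
\end{equation}

\begin{fact}\label{fact:grass}
Put $\Pi_{k,l}(x)=\prod_{i=1}^k\prod_{j=1}^l(x+i+j-1)$. For odd matrices $\xi,\tilde\xi$ of sizes $k\times l$ and $l\times k$, the Berezin integral of $\Det^t(1-\xi\tilde\xi)$ is $\pm\Pi_{k,l}(t-l)$.
\end{fact}

\begin{proof}
Split off the first row $\xi_1$ of $\xi$ and the first column $\tilde\xi_1$ of $\tilde\xi$, and call the remainders $\xi',\tilde\xi'$. Then
\[
 \Det(1-\xi\tilde\xi)=\Det(1-\xi'\tilde\xi')\,\big(1-\xi_1(1-\tilde\xi'\xi')^{-1}\tilde\xi_1\big).
\]
The $t$-th power of the last factor integrates over $\xi_1,\tilde\xi_1$ to
\[
 \pm\, t(t-1)\cdots(t-l+1)\Det^{-1}(1-\tilde\xi'\xi').
\]
For odd matrices $\Det^{-1}(1-\tilde\xi'\xi')=\Det(1-\xi'\tilde\xi')$. We are left with the same integral for $(k-1,t+1)$, and induction applies.
\end{proof}

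It follows that $\partial_{\xi\eta}\,\rho_{\kappa N}=\pm\Gamma\,\Det^{-\kappa N-p_1}(1+w^\dagger w)$, with
\begin{equation}\label{eq:Gamma}
 \Gamma=\begin{cases}\Pi_{n_0,n_1}(N-d-\epsilon)&(BD,\ C),\\ \Pi_{m_0,n_1}(N-d')\,\Pi_{n_0,m_1}(N-d)&(A).\end{cases}
\end{equation}
Each of these products, if not empty, has factors filling an interval of integers whose upper end is positive. It therefore vanishes exactly when its argument is negative.

This proves the first assertion of Theorem \ref{thm:main}, as follows. In the range (\ref{eq:range}) we have $qs>-1$ and all arguments in (\ref{eq:Gamma}) are nonnegative. So $I_{\kappa N}[1]$ is finite and nonzero. Outside the range, for $BD$ and $C$, the space $M_0$ is not a point and $qs\leq-1$. For type $A$, if $N<d'$ and $n_1\geq1$, or if $N<d$ and $m_1\geq1$, then $\Gamma=0$. In the remaining cases $m_0,n_0\geq1$ and $N<d+d'$, so $s\leq-1$. Each time $I_{\kappa N}[1]$ vanishes or diverges.

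\subsection{Growth in the fermion-fermion sector}

The entries of (\ref{eq:param}) grow with $w$, even in the boson-boson block. The following estimate shows that the weight can afford this. Let $E_0$ be the value of $E$ when all Grassmann variables are set to zero; it does not depend on $w$.

\begin{fact}\label{fact:growth}
Every Grassmann coefficient of $E$ is bounded by
\[
 c\,|E_0|\,\Det^{\kappa N}(1+w^\dagger w),
\]
where $c$ is a polynomial in the norm of the commuting sources and does not depend on $z\in M_0$ or $w\in M_1$.
\end{fact}

\begin{proof}
Write $w=u(w^\dagger w)^{1/2}$ with the canonical partial isometry $u$. For $BD$ and $C$ it satisfies $u^T=-\epsilon u$. Since $0\leq\sqrt{1+t}-\sqrt t\leq1$, Eq.\ (\ref{eq:param}) gives
\begin{equation}
 Z=\begin{pmatrix}\xi u^\dagger\\ 1\end{pmatrix}w\begin{pmatrix}u^\dagger\eta&1\end{pmatrix}+O(1),\qquad
 \Zt=-\begin{pmatrix}-\tilde\eta u\\ 1\end{pmatrix}w^\dagger\begin{pmatrix}-u\tilde\xi&1\end{pmatrix}+O(1),
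\end{equation}
where $O(1)$ means that all Grassmann coefficients are bounded uniformly in $z,w$. The unbounded part of $S$ is therefore $\kappa\Tr\Theta w\Theta'$, with the \emph{odd} matrices
\[
 \Theta=\bar\psi_\rF+\bar\psi_\rB\,\xi u^\dagger,\qquad \Theta'=\bar\varphi_\rF+u^\dagger\eta\,\bar\varphi_\rB .
\]
For $BD$ and $C$ we have $\Theta'=\Theta^Tb$. In all types this part has the form $\frac12\theta^TH\theta$. Here $\theta$ lists the entries of $\Theta$ (and of $\Theta'$, for type $A$), and $H$ is a complex skew matrix whose nonzero singular values are those of $w$, each repeated $2\kappa N$ times.

The coefficients of $\exp(\frac12\theta^TH\theta)$ as a polynomial in $\theta$ are Pfaffians of principal submatrices of $H$. A minor of $H$ is bounded by a product of singular values, so each of these Pfaffians is bounded by
\[
 \Det^{1/4}(1+H^\dagger H)=\Det^{\kappa N/2}(1+w^\dagger w).
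\]
The same argument applies to $\widetilde S$. Its unbounded part is $-\kappa\Tr\widetilde\Theta'w^\dagger\widetilde\Theta$, with $\widetilde\Theta=\psi_\rF-u\tilde\xi\psi_\rB$ and $\widetilde\Theta'=\varphi_\rF-\varphi_\rB\tilde\eta u$, and $\widetilde\Theta'=-b^{-1}\widetilde\Theta^T$ for $BD$ and $C$. The bounded parts of $S$ and $\widetilde S$ exponentiate to $E_0$ times a finite nilpotent series.
\end{proof}

By Cauchy's estimates, each Taylor coefficient of $E$ in the sources is also $O(\Det^{\kappa N}(1+w^\dagger w))$. The entries of $Z$ and $\Zt$ are $O(1+\|w\|)$. Together with (\ref{eq:V0}) and (\ref{eq:V1}), this gives the following.

\begin{fact}\label{fact:hol}
Assume (\ref{eq:range}). Let $F$ be $E$ or one of its Taylor coefficients, possibly multiplied by one entry of $Z$. Then $I_\nu[F]$ converges absolutely and is continuous for $\mathrm{Re}\,\nu\geq\kappa N$, and it is holomorphic for $\mathrm{Re}\,\nu>\kappa N$. The convergence is locally uniform in the sources.
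\end{fact}

\subsection{Killing vector fields}\label{sect:killing}

Let $\mathfrak g$ consist of the even supermatrices $X=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$, with entries in an auxiliary Grassmann algebra, where $B$ is shaped like $Z$ and $C$ like $\Zt$. For the types $BD$ and $C$ we require that these two blocks have the symmetries (\ref{eq:sym}) of $Z$ and $\Zt$, and that $D=-A^{\rm sT}$. Here $A^{\rm sT}x^T=(xA)^T$ for even row supervectors $x$. Define a derivation $\delta_X$ and a function $h_X$ by
\begin{equation}\label{eq:delta}
\begin{gathered}
 \delta_XZ=B+AZ-ZD-ZCZ,\qquad \delta_X\Zt=C+D\Zt-\Zt A-\Zt B\Zt,\\
 h_X=-\STr CZ-\STr\Zt B .
\end{gathered}
\end{equation}
Let $\cT$ be the space of polynomials in $a,\tilde a$ and the odd variables whose coefficients are smooth, compactly supported functions of $w$. The same space results if the adapted coordinates are used in this definition.

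\begin{fact}\label{fact:ward}
Let $F$ be a polynomial in $Z,\Zt$, or an element of $\cT$. For $\mathrm{Re}\,\nu$ large enough, the inner integrals in (\ref{eq:flat}) and (\ref{eq:I}) agree for every $w$, and
\begin{equation}\label{eq:ward}
 I_\nu[\delta_XF+\nu h_XF]=0\qquad(X\in\mathfrak g).
\end{equation}
Both statements hold for every $\nu$ if $F$ is smooth with compact support in $M_0\times M_1$.
\end{fact}

\begin{proof}
By (\ref{eq:schur}), each Grassmann coefficient of $\SDet^s(1-\Zt Z)$ is a polynomial times $\Det^{s-l}(1-a^\dagger a)\Det^{-s-l}(1+w^\dagger w)$, for a fixed integer $l$. Extend it by zero to $a\notin M_0$. For large $\mathrm{Re}\,s$ the result has as many derivatives as we wish, has compact support in $a$, and decays faster than any prescribed power of $\|w\|$. Berezin's change-of-variables formula \cite{Berezin} therefore applies at fixed $w$ without boundary terms. By Section \ref{sect:factor} this gives the first claim. For the same reasons we may integrate by parts in (\ref{eq:flat}).

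From
\[
 \delta_X(1-\Zt Z)=(D-\Zt B)(1-\Zt Z)-(1-\Zt Z)(D+CZ)
\]
we get $\delta_X\ln\SDet(1-\Zt Z)=h_X$. The flat superdivergence of $\delta_X$ is the supertrace of its linearization. On the space of $Z$'s the linearization is $\dot Z\mapsto P\dot Z+\dot ZQ$, with $P=A-ZC$ and $Q=-D-CZ$. For type $A$ its supertrace is $d\,\STr P+d'\STr Q$. For $BD$ and $C$ the matrices $P,Q$ have the same diagonal. Summing over independent entries, with $\varsigma_\mu=\pm1$ the parity sign of the flavor $\mu$, we obtain
\[
 \sum_{\mu<\lambda}\varsigma_\mu\varsigma_\lambda(P_{\mu\mu}+P_{\lambda\lambda})+\sum_\mu(1+\epsilon\varsigma_\mu)P_{\mu\mu}=(d+\epsilon)\STr P .
\]
On the space of $\Zt$'s the same formulas hold with $P=D-\Zt B$, $Q=-A-B\Zt$ and $d\leftrightarrow d'$. In the sum, $A$ and $D$ drop out and the divergence is $p\,h_X$. Since $s+p=\nu$, integration by parts gives (\ref{eq:ward}). If $F$ has compact support in $M_0\times M_1$, no condition on $\nu$ is needed.
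\end{proof}

\subsection{A differential equation for both sides}\label{sect:pde}

Let $v$ be an even row supervector of size $m$, and $v'$ an even column supervector of size $n$, with auxiliary entries. Let $\nabla_i$ be the directional derivative that adds $v$ to the $i$-th row $\bar\psi^i$ of $\bar\psi$. Let $\nabla_i'$ be the one that adds $v'$ to the $i$-th column $\bar\varphi_i$ of $\bar\varphi$. For $BD$ and $C$ the relation (\ref{eq:tie}) is maintained in both cases. These derivations are even. Put $\Delta=\sum_{i=1}^N\nabla_i\nabla_i'$.

Applied to the exponent in (\ref{eq:Omega}), $\nabla_i$ and $\nabla_i'$ give $(v\psi g^{-1})_i$ and $(g\varphi v')_i$. The matrix $g$ cancels in the sum of their products, so
\begin{equation}\label{eq:pde}
 \Delta\Omega=(v\psi\varphi v')\,\Omega .
\end{equation}

On the flavor side, (\ref{eq:sym}) implies $xZy^T=\epsilon\,yZx^T$ for even row supervectors $x,y$. In all types one finds $\nabla_iS=vZ\bar\varphi_i$ and $\nabla_i'S=\bar\psi^iZv'$. Hence
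\begin{equation}
 \Delta E=\big(N\,vZv'+vZ\bar\varphi\,\bar\psi Zv'\big)E .
\end{equation}
Now take $X\in\mathfrak g$ with only one nonzero block, namely $C=v'v$ for type $A$, and $C=v'v+\epsilon\,v^Tv'^T$ for the other two types. Then
\begin{equation}
\begin{gathered}
 \kappa\STr CZ=vZv',\qquad \kappa\Tr\varphi C\psi=v\psi\varphi v',\\
 \kappa\Tr\bar\psi ZCZ\bar\varphi=vZ\bar\varphi\,\bar\psi Zv' .
\end{gathered}
\end{equation}
For type $A$ this is cyclicity of the trace. For the other types the two summands of the block $C$ contribute equally, by the symmetry of $Z$ just noted and the relation $(\psi_\rB^T,-\psi_\rF^T)\,x^T=(x\psi)^T$. We conclude that
\begin{equation}
 (\delta_X+\kappa Nh_X)E=(v\psi\varphi v'-\Delta)E .
\end{equation}
The Taylor coefficients of $E$ are polynomials in $Z,\Zt$, so Fact \ref{fact:ward} applies to each of them. Coefficient by coefficient, and for large $\mathrm{Re}\,\nu$,
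\begin{equation}\label{eq:defect}
 (v\psi\varphi v'-\Delta)\,I_\nu[E]=(\kappa N-\nu)\,I_\nu[h_XE].
\end{equation}
Assume (\ref{eq:range}). By Fact \ref{fact:hol}, Eq.\ (\ref{eq:defect}) extends to $\mathrm{Re}\,\nu\geq\kappa N$. Thus $\Phi=I_{\kappa N}[E]/I_{\kappa N}[1]$ satisfies (\ref{eq:pde}).

\subsection{Uniqueness}\label{sect:unique}

Both $\Phi$ and $\Omega$ are invariant under $(\bar\psi,\bar\varphi)\mapsto(g\bar\psi,\bar\varphi g^{-1})$ for $g\in U$. Both equal $1$ at $\bar\psi=\bar\varphi=0$. To see this for $\Phi$, multiply $z,w,\xi,\eta$ by $\mathrm{e}^{\mathrm{i}\theta}$ and $\tilde\xi,\tilde\eta$ by $\mathrm{e}^{-\mathrm{i}\theta}$. This preserves $I_\nu$ and multiplies $\Zt$ by $\mathrm{e}^{-\mathrm{i}\theta}$, so all positive powers of $\widetilde S$ integrate to zero.

Suppose that $\Phi\neq\Omega$. Take the part of $\Phi-\Omega$ of lowest degree in $(\bar\psi,\bar\varphi)$, and let $f\neq0$ be its coefficient at some monomial in $(\psi,\varphi)$. Then $f$ is an invariant homogeneous polynomial of positive degree. By (\ref{eq:pde}), $\Delta f=0$ for all $v,v'$.

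The first fundamental theorem of invariant theory, in its version for commuting and anti-commuting variables \cite{Howe}, says that the invariants are generated by the entries $Q_j$ of the matrix $\bar\varphi\bar\psi$. So $f=\sum_jQ_jf_j$ with polynomials $f_j$. Give the polynomial algebra the positive definite Fock inner product, in which multiplication by a variable is adjoint to the derivative with respect to it. Up to signs, the adjoints $Q_j^\ast$ are the coefficients of $\Delta$ as a bilinear form in $v,v'$. Hence $\|f\|^2=\sum_j(f_j,Q_j^\ast f)=0$, a contradiction.

Thus $\Phi$ and $\Omega$ have the same Taylor series. Both are entire in the commuting sources, and Theorem \ref{thm:main} is proved. \qed

\section{Case study: one color}\label{sect:case}
In this section $\langle F\rangle=I_{\kappa N}[F]/I_{\kappa N}[1]$.

\subsection{Two checks}

Take type $A$ with $N=1$ and $m=n=(1|1)$. This is the case in which \cite[Sect.~4]{Z21} finds that the flat integral of $1$ vanishes and that of $|w|^2$ diverges. The weight in (\ref{eq:I}) is
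\begin{equation}
 (1-|z|^2)\,(1+|w|^2)^{-3}\,(1-\xi\tilde\xi)^2(1-\tilde\eta\eta)^2 .
\end{equation}
Its total mass is $\frac\pi2\cdot\frac\pi2\cdot2\cdot2=\pi^2$, up to the sign convention for $\partial_{\xi\eta}$. The four factors give
\[
 \langle|z|^2\rangle=\tfrac13,\qquad \langle|w|^2\rangle=1,\qquad\langle\xi\tilde\xi\rangle=\langle\tilde\eta\eta\rangle=-\tfrac12 .
\]
The second value is the required fermion-fermion moment. The boson-boson moment also comes out as it should:
\begin{equation}
 \langle a\tilde a\rangle=\big\langle LR\,|z|^2+|w|^2\,\xi\tilde\xi\,\tilde\eta\eta\big\rangle=\tfrac94\cdot\tfrac13+\tfrac14=1 .
\end{equation}

Next take type $BD$ with $N=1$ and $n=(1|1)$. Here $w=0$, $a=Lz$, $\tilde a=L\bar z$, and the weight is $(1-|z|^2)^{-1/2}L$. With the fermionic sources set to zero, $E=\mathrm{e}^{Lx}$ with $x$ as in (\ref{eq:cosh}). The Berezin integral of $L\,\mathrm{e}^{Lx}$ is $\pm(1+x)\mathrm{e}^x$, which gives (\ref{eq:cosh}). One can confirm that formula directly from
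\[
 (2k+1)\,\langle|z|^{2k}\rangle=(2k+1)\,k!/(\tfrac32)_k=k!/(\tfrac12)_k\,,
\]
where $(x)_k=x(x+1)\cdots(x+k-1)$.

\subsection{Random-phase models}

Let $U_d$ be a fixed unitary matrix, and $U_f$ a diagonal matrix of independent uniform phases. Let $m=n=(n_0|n_0)$ with any $n_0\geq1$. Let $\zeta,\zeta'$ be diagonal matrices in flavor space with entries of modulus less than one. Then
\begin{equation}\label{eq:network}
\begin{split}
 \mathbb{E}\Big[\SDet^{-1}\big(1-\zeta\,(U_dU_f)^{-1}\big)&\SDet^{-1}\big(1-\zeta'\,U_dU_f\big)\Big]\\
 &=\Big\langle\SDet^{-1}\big(1-Z\,\zeta'U_d\,\Zt\,\zeta U_d^{-1}\big)\Big\rangle .
\end{split}
\end{equation}
Here $Z,\Zt$ are block diagonal with one block per site, and the bracket is the product over sites of the normalized integrals $I_1$.

To see this, write the left-hand side as a Gaussian integral over supervectors $\chi,\chi'$. Apply (\ref{eq:CF}) at each site with $\bar\psi=\bar\chi$, $\psi=\zeta U_d^{-1}\chi$, $\varphi=\bar\chi'\zeta'U_d$ and $\bar\varphi=\chi'$. The numerical part of the resulting exponent has real part at most
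\[
 -|\chi_\rB|^2-|\chi_\rB'|^2+(1+\|\zeta\|\|\zeta'\|)\,|\chi_\rB||\chi_\rB'| ,
\]
which is negative definite. By Fact \ref{fact:growth} and Fubini's theorem, we may therefore do the Gaussian integral first, and (\ref{eq:network}) follows.

Thus lattice models of the kind introduced in \cite{Z97} are exact for all correlation functions generated by (\ref{eq:network}), provided that the coordinates (\ref{eq:param}) are used. We make no claim about their continuum limits.

\section{Conditions of validity}\label{sect:valid}

We now show that the change of coordinates cannot be avoided, and determine how much more can be gained from boundary terms.

\subsection{Moments on the classical domains}

We use a theorem of Faraut and Kor\'anyi \cite[Sect.~3]{FaKo}. The holomorphic polynomials on $M_0$ decompose under the isotropy group of the origin into inequivalent irreducible spaces $\mathcal P_{\mathbf l}$, labeled by partitions $\mathbf l$ with at most $r$ parts. Here $r$ and $\alpha$ are the constants of (\ref{eq:polar}) for $M_0$. Let $\mathbb E_s$ be the average with density $\Det^s(1-z^\dagger z)/V_0(s)$. The spaces $\mathcal P_{\mathbf l}$ are mutually orthogonal for $\mathbb E_s$, and for $f,f'\in\mathcal P_{\mathbf l}$,
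\begin{equation}\label{eq:FaKo}
 \mathbb E_s\big[f\,\overline{f'}\,\big]=\frac{(f,f')_{\rm Fock}}{\prod_{j=1}^r\big(\sigma-(j-1)\alpha/2\big)_{l_j}}\,,\qquad \sigma=q(s+p_0).
\end{equation}
The same formula holds for Haar measure on the $K\times K$ unitary matrices, with $\sigma=K$, and for the invariant measure on the $K\times K$ symmetric unitary matrices (the COE), with $\sigma=(K+1)/2$.

As a special case, let $e(z)=z_{11}$ for the types $A$ and $BD$, and $e(z)=z_{12}$ for type $C$. Then
\begin{equation}\label{eq:mom}
 \mathbb E_s\big[|e|^{2k}\big]=k!/(\sigma)_k\sim\mathrm{const}\cdot k^{1-\sigma}\qquad(k\to\infty).
\end{equation}

\subsection{The stable range is sharp for the flat integral}

We say that the flat transformation holds if $\Ifl_{\kappa N}[1]\neq0$ and $\Omega=\Ifl_{\kappa N}[E]/\Ifl_{\kappa N}[1]$ order by order in the sources. The integrals are understood as iterated, with the inner one absolutely convergent for almost every $w$.

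\begin{theorem}\label{thm:flat}
Suppose that $M_0$ is not a point. The flat transformation holds if and only if $q(\kappa N-p_0)>-1$, which is the first column of the table in the Introduction. In that range the flat and adapted integrals of $E$ agree.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} For $a\in M_0$ the matrix $\cA$ is Hermitian with eigenvalues in $(0,2)$, and $\Det\cA=\Det(1-a^\dagger a)$. Put $\cB'=\cA^{-1/2}\cB$ and $\cC'=\cC\cA^{-1/2}$. By (\ref{eq:schur}), at fixed $w$ the weight is $\Det^s\!\cA$ times a polynomial in the entries of $\cB'$ and $\cC'$.

Work in an eigenbasis of $\cA$. Each row of $\cB$ has $m_1+n_1$ entries, all of them odd, so a nonzero monomial contains at most that many factors from one row. The coefficients of any monomial in $\cB'$ are therefore $O(\Det^{-(m_1+n_1)/2}\!\cA)$. The same holds for $\cC'$. For $BD$ and $C$ put $G_0=\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$ and $G_1=\left(\begin{smallmatrix}0&-\epsilon\\ 1&0\end{smallmatrix}\right)$. Then $\cC=G_1\cB^TG_0$ and $G_0\cA=\cA^TG_0$. So $\cC'=G_1\cB'^TG_0$, and the loss is incurred only once.

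In all types the total loss in the exponent is $p_0-p$, and the inner integrand is $O(\Det^{\mathrm{Re}\,\nu-p_0}\!\cA)$. The inner integral is thus holomorphic for $q(\mathrm{Re}\,\nu-p_0)>-1$. By Fact \ref{fact:ward} and analytic continuation, it equals the inner integral of (\ref{eq:I}) there. The stated range implies (\ref{eq:range}), so Theorem \ref{thm:main} applies.

\emph{Necessity.} Keep only the sources with color $1$ and bosonic flavor $1$. For type $C$, keep also those with color $2$ and bosonic flavor $2$. Then $E$ involves only $e(a)$ and its conjugate, while $\Omega$ involves only $g_{11}$ and its conjugate. The first column of $g$ is uniform on the unit sphere of $\mathbb R^N$ or $\mathbb C^N$. Comparing coefficients, we see that the flat transformation requires
\begin{equation}\label{eq:needed}
 \Ifl_{\kappa N}\big[|e|^{2k}\big]\big/\Ifl_{\kappa N}[1]=k!/(q\kappa N)_k\qquad(k\geq0).
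\end{equation}

Let $\varrho_w(a)=\partial_{\beta\gamma}\SDet^s(1-\Zt Z)$. This function is invariant under the isotropy group of $M_0$, because the compensating rotation of the odd variables has Jacobian one. By the first sentence of the proof of Fact \ref{fact:ward},
\[
 \varrho_w=\prod\nolimits_j(1-t_j)^{q(s-l)}\,P_w(t_1,\dots,t_r),
\]
with a symmetric polynomial $P_w$ whose degree is bounded independently of $w$. Let $i\geq0$ be the least integer for which $\tau=q(s-l)+i>-1$. If $\varrho_w$ is integrable, then $P_w$ is divisible by $(1-t_1)^i$, and hence by $\prod_j(1-t_j)^i$. So for almost every $w$, the function $\varrho_w$ lies in one fixed finite-dimensional space of functions that are $O(\prod_j(1-t_j)^\tau)$.

The moment sequences $k\mapsto\int da\,\varrho_w|e|^{2k}$ then lie in a fixed finite-dimensional space of sequences. By (\ref{eq:mom}), all its members are $O(k^{1-\tau-qp_0})$. Integration over $w$ does not lead out of such a space. Comparison with (\ref{eq:needed}) gives $q\kappa N\geq\tau+qp_0>qp_0-1$.
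\end{proof}

\subsection{Invariant boundary terms}

Call a linear functional $J$ on $\cT$ an \emph{invariant integral} if
\begin{equation}\label{eq:invt}
 J[\delta_XF+\kappa Nh_XF]=0\qquad(X\in\mathfrak g,\ F\in\cT).
\end{equation}
The weight is regarded as part of $J$, and no continuity is assumed. The definition therefore covers every invariant sum of bulk and surface terms on the closure of $M_0$, with any number of normal derivatives.

Formula (\ref{eq:FaKo}) continues $\mathbb E_s$, as a functional on polynomials in $z,\bar z$, to all $s$ with $\mathrm{Re}\,\sigma>(r-1)\alpha/2$. For such $s$ put
\begin{equation}
 J_\nu[F]=\int_{M_1}dw\;\mathbb E_s\big[\partial_{\xi\eta}(\rho_\nu F)\big].
\end{equation}

\begin{theorem}\label{thm:bdry}
Consider the range
\begin{equation}\label{eq:range2}
 N\geq d+1\quad(BD),\qquad N\geq d-1\quad(C),\qquad N\geq\max(d,d')\quad(A).
\end{equation}
(i) In this range $J_{\kappa N}$ is an invariant integral, $J_{\kappa N}[1]\neq0$, and $\Omega=J_{\kappa N}[E]/J_{\kappa N}[1]$ order by order in the sources. For type $A$, the average $\mathbb E_s$ is that over the $m_0\times n_0$ corner $z$ of a Haar unitary matrix of size $N+m_1+n_1$. For type $BD$, it is that over the $n_0\times n_0$ corner of a COE matrix of size $N+2n_1-1$.

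\noindent (ii) Let $m_1,n_1\geq1$. Outside the range (\ref{eq:range2}), every invariant integral vanishes on all functions $\chi(w)\in C_c^\infty(M_1)$, and so cannot be normalized.
\end{theorem}

For $m_1=n_1=0$, part (i) contains the formula of \cite{FK} and supplies its analogs for $BD$ and $C$, which were anticipated in \cite{Z21}.

\begin{proof}
(i) At $\nu=\kappa N$ the parameter $\sigma$ equals $N/2+n_1$, $N+2n_1$ and $N+m_1+n_1$ for the types $BD$, $C$ and $A$. In each case (\ref{eq:range2}) gives $\sigma>(r-1)\alpha/2$. So $\mathbb E_s$ is holomorphic near the half-plane $\mathrm{Re}\,\nu\geq\kappa N$. By (\ref{eq:Gamma}), $\Gamma\neq0$, and hence $J_{\kappa N}[1]\neq0$.

Each Taylor coefficient of $E$ is a polynomial in $z,\bar z$ of degree bounded independently of $w$. All norms on such polynomials are equivalent, so the bound of Fact \ref{fact:growth} passes to their coefficients. Therefore Fact \ref{fact:hol} holds for $J_\nu$, order by order in the sources. For large $\mathrm{Re}\,\nu$ we have $J_\nu=I_\nu/V_0(s)$, so (\ref{eq:ward}) and (\ref{eq:defect}) continue analytically to $J_{\kappa N}$. Section \ref{sect:unique} now applies without change.

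A polynomial in the entries of a corner keeps its label $\mathbf l$ and its Fock norm when viewed as a function of the whole matrix. The description of $\mathbb E_s$ thus follows from (\ref{eq:FaKo}) on solving $\sigma=K$ or $\sigma=(K+1)/2$ for $K$. The range (\ref{eq:range2}) ensures that the corner fits into the matrix.

(ii) Let $V$ be the partial derivative with respect to one of the odd adapted coordinates, multiplied by an auxiliary odd parameter. Let $T=T(Y_1)T(Y_2)$ as in Remark \ref{rem:group}. Near $Y=0$ we have $T(Y)=\exp\mathrm{artanh}\,Y$, and odd powers of $Y$ lie in $\mathfrak g$. Hence $(VT)T^{-1}$ takes values in $\mathfrak g$, first for small $w$ and then for all $w$ by analyticity. It does not depend on $z$.

The fields (\ref{eq:delta}) generate the fractional linear action. Therefore $V$ is a linear combination of Killing fields whose coefficients $f_j$ are smooth functions of $w$ and the odd variables. Apply (\ref{eq:invt}) to the functions $f_jF$ and sum. This gives
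\[
 J[VF+\phi F]=0\qquad(F\in\cT),
\]
where $\phi$ is polynomial in $z,\bar z$ and depends on neither $J$ nor $F$.

By Fact \ref{fact:ward}, $I_{\kappa N}$ satisfies the same identity for all smooth $F$ with compact support in $M_0\times M_1$. Since $V$ is a coordinate vector field that annihilates $z$ and $\bar z$, this forces $\phi=\rho^{-1}V\rho$, where $\rho=\rho_{\kappa N}$. Both sides are polynomial in $z,\bar z$, so the equality holds identically. Consequently
\[
 J[\rho^{-1}VF]=0\qquad\text{for all }F\in\cT .
\]
Under our assumptions (\ref{eq:Gamma}) gives $\Gamma=0$. So $\rho\chi$ has no component of top degree in the odd variables, and is therefore a sum of odd derivatives of elements of $\cT$. It follows that $J[\chi]=J[\rho^{-1}\cdot\rho\chi]=0$.
\end{proof}

Below the range (\ref{eq:range2}), then, no invariant boundary term can repair the transformation for the given flavor content. The Corollary to Theorem \ref{thm:main} shows that additional fermions always do.

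\end{document}
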